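\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\seq}[2]{\langle #1 \mid #2\rangle}

\title[Ultraexacting cardinals, reflection, and I0]
{Ultraexacting cardinals, reflection, and I0:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

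\begin{document}

\begin{abstract}
Aguilera, Bagaria and L\"ucke proved that an ultraexacting cardinal is
consistent relative to I0, and that such a cardinal together with a
measurable cardinal above it yields a model with a proper class of I0
embeddings. We give a short, self-contained proof of both statements.

The known proof of the second statement rests on Cramer's theory of inverse
limit reflection. We replace that theory by one Tarski--Vaught construction.
The first statement is obtained by applying an I0 embedding to an elementary
diagram, and the same lemma gives a set model with an exacting cardinal.
We also derive the consequences of exacting cardinals for the $\HOD$
Conjecture without using the $\HOD$ Dichotomy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
By Kunen's theorem, $\ZFC$ rules out non-trivial elementary embeddings from
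$V_{\lambda+2}$ to itself. Woodin's axiom I0 stops just short of this. It asks
for an elementary embedding $j:L(V_{\lambda+1})\to L(V_{\lambda+1})$ with
$\crit(j)<\lambda=j(\lambda)$. Another way of stopping short is to keep a tall
target and thin out the domain.

\begin{definition}[\cite{ABL}]\label{def:exacting}
A cardinal $\lambda$ is \emph{exacting} if, whenever $\zeta>\lambda$, some
$X\prec V_\zeta$ with $V_\lambda\cup\{\lambda\}\subseteq X$ admits an elementary
embedding $i:X\to V_\zeta$ that fixes $\lambda$ and moves an ordinal below
$\lambda$. It is \emph{ultraexacting} if $X$ and $i$ can always be chosen with
$i\res V_\lambda\in X$.
\end{definition}

Aguilera, Bagaria and L\"ucke \cite{ABL} found that ultraexacting cardinals are
no stronger than I0 on their own, but become much stronger than I0 once a
measurable cardinal is placed above them. They also showed that exacting
cardinals contradict $V=\HOD$. The theory has since been developed in
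\cite{ABGL} and \cite{LP}.

\subsection{Summary of results}
We reprove the following theorems of \cite{ABL}, keeping their lettering. The
first two concern exacting cardinals.

\begin{theoremletter}\label{thmA}
If I0 holds, then some transitive set is a model of $\ZFC$ with an exacting
cardinal.
\end{theoremletter}

\begin{theoremletter}\label{thmB}
If an exacting cardinal above an extendible cardinal is consistent with $\ZFC$,
then the Weak $\HOD$ Conjecture and the Weak Ultimate-$L$ Conjecture both fail.
\end{theoremletter}

The next two form the main result, the contrast described above.

\begin{theoremletter}\label{thmC}
The consistency of $\ZFC+\mathrm{I0}$ implies the consistency of $\ZFC$ with an
ultraexacting cardinal.
\end{theoremletter}

\begin{theoremletter}\label{thmD}
If $\lambda$ is ultraexacting and $V_{\lambda+1}^\sharp$ exists, then I0 holds at
unboundedly many cardinals below $\lambda$, and $V_\lambda$ is a model of $\ZFC$
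with a proper class of I0 embeddings.
\end{theoremletter}

Theorem E of \cite{ABL}, which forces the Axiom of Choice over a model with a
Reinhardt cardinal, is not treated here.

\subsection{Earlier proofs}
Most of the difficulty lies in Theorem \ref{thmD}. The proof in \cite{ABL}
extends the given embedding to an initial segment of
$L(V_{\lambda+1},V_{\lambda+1}^\sharp)$ by a long ultrapower argument, and then
quotes a reflection theorem of Cramer \cite[Theorem 3.9]{Cr}. Aguilera, Bagaria,
Goldberg and L\"ucke \cite[\S3]{ABGL} found a quick way to obtain embeddings at
$\lambda$ itself, and Lemmas \ref{lem:sharps}(i) and \ref{lem:j} below are
theirs. The passage to cardinals below $\lambda$ still needs Cramer's theorem,
which comes from his analysis of inverse limits along the hierarchy
$L_\alpha(V_{\lambda+1})$.

We prove the required reflection directly (Theorem \ref{thm:reflection}). The
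underlying ideas are due to Laver \cite{La97,La01} and Cramer \cite{Cr}; see also
\cite[\S6]{Di}. They are to form an inverse limit of embeddings, to keep replacing
its tail in order to catch witnesses, and to pass to a generic limit. The
simplification is to ask only for an elementary substructure of $V_{\lambda+1}$,
with its sharp as a predicate, in a collapse extension. Condensation for sharps
does the rest. No ultrapower, saturated set of inverse limits, or induction on
levels of $L(V_{\lambda+1})$ is needed.

For the other three theorems the gain is more modest. The forcing for Theorem
\ref{thmC} goes back to Woodin \cite{Wo} and is the one used in \cite{ABL}, as is
the tree argument for Theorem \ref{thmA}. Here both theorems follow from one
lemma, a variant of the coding in \cite[\S3]{ABGL} that needs neither transitive
collapses nor a characterization by ordinal definable predicates. For Theorem
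\ref{thmB} we extract from the work of Woodin \cite{Wo} and Goldberg \cite{Go} the
one stationary reflection argument that is needed.

\section{Exacting Cardinals}

We work in $\ZFC$. An embedding is \emph{non-trivial} if it moves an ordinal. Let
$\lambda$ be a limit ordinal and let $e:V_\lambda\to V_\lambda$ be non-trivial and
elementary, with critical sequence $\kappa_0=\crit(e)$, $\kappa_{n+1}=e(\kappa_n)$.
Kunen's theorem gives:
\begin{equation}\tag{K}\label{K}
\text{every ordinal below $\lambda$ that is fixed by $e$ is smaller than $\crit(e)$.}
\end{equation}
So $\lambda=\sup_n\kappa_n$. Moreover, each $\kappa_n$ is huge,
$|V_\lambda|=\lambda$, and $V_{\kappa_0}\prec V_\lambda\models\ZFC$
(see \cite[\S\S23--24]{Ka}).

For any function $e:V_\lambda\to V_\lambda$ and any $x\subseteq V_\lambda$, put
$e_+(x)=\bigcup_{\alpha<\lambda}e(x\cap V_\alpha)$. An elementary
$k:V_{\lambda+1}\to V_{\lambda+1}$ equals $(k\res V_\lambda)_+$, so we may identify
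it with $k\res V_\lambda\in V_{\lambda+1}$. We code finite and countable sequences
$\langle x_m\rangle$ from $V_{\lambda+1}$ by the sets
$\bigcup_m\{m\}\times x_m\in V_{\lambda+1}$. Every such $k$ commutes with this
coding, and hence with countable unions.

\subsection{Invariant models}
Fix an I0 embedding $j:N\to N$, where $N=L(V_{\lambda+1})$. Let $e=j\res V_\lambda$
and let $\vec\kappa$ be its critical sequence.

\begin{definition}
Let $W$ be a transitive model of $\ZFC$, possibly lying in a generic extension,
with $V_\lambda\cup\{\vec\kappa\}\subseteq W$ and
$V_{\lambda+1}^W\subseteq V_{\lambda+1}$. Put
$D=V_{\lambda+1}^W\cup\mathrm{Ord}^W$. We call $W$ \emph{$j$-invariant} if
$j[D]\subseteq D$ and, for all formulas $\varphi$ and all $x_1,\dots,x_n\in D$,
\[
W\models\varphi(x_1,\dots,x_n)\iff W\models\varphi(j(x_1),\dots,j(x_n)).
\]
\end{definition}

\begin{lemma}\label{lem:invariant}
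If $W$ is $j$-invariant, then $\lambda$ is exacting in $W$. If also $e\in W$, then
$\lambda$ is ultraexacting in $W$.
\end{lemma}

\begin{proof}
Suppose that the relevant property fails in $W$, and let $\zeta>\lambda$ be the
least counterexample. It is definable in $W$ from $\lambda$, so $j(\zeta)=\zeta$.
Below, $V_\zeta$ is computed in $W$.

A \emph{labelling} is a function $d:V_\lambda\to V_\zeta$ with
$d(\varnothing)=\lambda$ and $d(\{x\})=x$ for all $x\in V_\lambda$. Its
\emph{diagram} is
\[
\Delta(d)=\{(\varphi,u_1,\dots,u_n)\mid
V_\zeta\models\varphi(d(u_1),\dots,d(u_n))\}\subseteq V_\lambda .
\]
In $W$, where $|V_\lambda|=\lambda$, pick $X\prec V_\zeta$ of size $\lambda$ with
$V_\lambda\cup\{\lambda\}\subseteq X$, and with $e\in X$ if $e\in W$. Pick a
labelling $d\in W$ with range $X$. Being the diagram of a labelling is a property
expressed in $W$ with parameters $\lambda$ and $\zeta$. By invariance, there is a
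labelling $c\in W$ with $\Delta(c)=j(\Delta(d))$. Hence $f=e$ satisfies
\begin{equation}\label{eq:f}
(\varphi,u_1,\dots,u_n)\in\Delta(d)\implies
(\varphi,f(u_1),\dots,f(u_n))\in\Delta(c).
\end{equation}
For every $f:V_\lambda\to V_\lambda$ satisfying \eqref{eq:f}, the rule
$i_f(d(u))=c(f(u))$ defines an elementary embedding $i_f:X\to V_\zeta$. We have
$i_e(\lambda)=\lambda$ and $i_e(x)=c(\{e(x)\})=e(x)$ for $x\in V_\lambda$. If
$e\in W$, then $i_e\in W$ and $i_e\res V_\lambda\in X$, contrary to the choice of
$\zeta$.

If $e\notin W$, form in $W$ the tree of all functions
$f:V_{\kappa_n}\to V_{\kappa_{n+1}}$, for $n\geq1$, that satisfy \eqref{eq:f} on
their domain and have $f(\varnothing)=\varnothing$ and
$f(\{\kappa_0\})=\{\kappa_1\}$. The restrictions of $e$ form an infinite branch. By
absoluteness of well-foundedness, there is an infinite branch in $W$. If $f$ is its
union, then $i_f\in W$ fixes $\lambda$ and moves $\kappa_0$, again a contradiction.
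\end{proof}

\begin{remark}
The sharper ``parametric'' conclusions of \cite{ABL} follow in the same way. Let
$\zeta>\lambda$ be any ordinal of $W$ fixed by $j$, and let $a\in V_{\lambda+1}^W$.
Arrange that $d(2)=a$, so that $c$ can be chosen with $c(2)=j(a)$. Require $f$ to
agree with $e$ on $V_{\kappa_0}$ and at each $\{\kappa_m\}$. Then
$j(a)\in\ran(i_f)$, and the critical sequence of $i_f$ without its first term is
$j(\vec\kappa)$. Pulling this statement back by invariance, we get a witness
$i\in W$ at $\zeta$ with $a\in\ran(i)$, $i(\crit(i))=\kappa_0$ and
$i(\kappa_m)=\kappa_{m+1}$ for all $m$.
\end{remark}

\subsection{The consistency of exacting cardinals}
As in \cite{ABL}, we use Woodin's theorem that, under I0, $\lambda^+$ is measurable
in $L(V_{\lambda+1})$ (see \cite[Theorem 6.2]{Di}). It serves only to make the model
a set.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $b_0$ be a wellordering of $V_{\kappa_0}$, let $b_{n+1}=j(b_n)$, and put
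$b=\seq{b_n}{n<\omega}$. Then $M=L(V_\lambda\cup\{b\})$ is an inner model of $N$ that
satisfies $\ZFC$ and contains $\vec\kappa$. Since $j(b)$ is $b$ without its first
term, $L(V_\lambda\cup\{j(b)\})=M$. The cardinal $\theta=\lambda^+$ is fixed by $j$.
It is measurable in $N$, and so inaccessible in $M$. Thus $W=V_\theta^M$ is a model of
$\ZFC$ with $W\in N$ and $j(W)=W$. So $W$ is $j$-invariant, and Lemma
\ref{lem:invariant} applies.
\end{proof}

\subsection{Regularity in HOD}
The following is \cite[Theorem 2.10]{ABL}, with essentially its original proof.

\begin{theorem}\label{thm:regular}
If $\lambda$ is exacting, then no cofinal subset of $\lambda$ of order type less than
$\lambda$ is ordinal definable from an element of $V_\lambda$. Since
$\cof(\lambda)=\omega$, it follows that $V\neq\HOD_{V_\lambda}$.
\end{theorem}

\begin{proof}
Otherwise, let $\rho$ be the least rank of a parameter $x$ from which such a set is
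ordinal definable. Fix such an $x$ of rank $\rho$, and let $c$ be the least such set
in the canonical wellordering of $\mathrm{OD}_x$. Take $i:X\to V_\zeta$ as in
Definition \ref{def:exacting}, with $V_\zeta$ correct enough to define $\rho$ from
$\lambda$, and $c$ from $\lambda$ and $x$. Then $i(\rho)=\rho$, so $\rho<\crit(i)$ by
\eqref{K}. Hence $i(x)=x$ and $i(c)=c$. The order type of $c$ is therefore fixed, and
so is below $\crit(i)$. It follows that $i$ fixes every element of $c$, contradicting
\eqref{K}.
\end{proof}

\section{Ultraexacting Cardinals}

\subsection{The consistency of ultraexacting cardinals}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $j:N\to N$ be an I0 embedding, with $N=L(V_{\lambda+1})$. Let $\PP$ consist of the
partial functions from $\lambda^+$ to $V_{\lambda+1}$ with bounded domain. Each
condition is coded by an element of $V_{\lambda+1}$, so $\PP\in N$ and $j(\PP)=\PP$.
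Permutations of $\lambda^+$ that exchange two intervals show that $\PP$ is weakly
homogeneous in $N$.

Let $G$ be $\PP$-generic over $V$ and put $W=N[G]$. Since $\PP$ is
${\leq}\lambda$-closed in $V$, we have $V_{\lambda+1}^W=V_{\lambda+1}$. In particular,
$j\res V_\lambda\in W$. As $\bigcup G$ maps $\lambda^+$ onto $V_{\lambda+1}$, the model
$W$ satisfies $\ZFC$. By homogeneity, for $\vec x\in N$ we have
$W\models\varphi(\vec x)$ if and only if, in $N$, the empty condition forces $\varphi$
of the check names of $\vec x$. The latter statement is preserved by $j$. So $W$ is
$j$-invariant, and $\lambda$ is ultraexacting in $W$ by Lemma \ref{lem:invariant}.
\end{proof}

\subsection{Sharps}
Let $\lambda$ be a limit ordinal and $R=V_{\lambda+1}$. We recall the Silver--Solovay
theory of sharps (see \cite[\S9]{Ka} and \cite[\S4]{So}). If $R^\sharp$ exists, as it
does when there is a measurable cardinal above $\lambda$, then there is a definable
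class $I$ of ordinals with the following properties.
\begin{itemize}
\item[(S1)] $I$ is a class of indiscernibles for $(L(R),\in,R,x)_{x\in R}$.
\item[(S2)] Every element of $L(R)$ has the form $t(R,x,\vec\iota\,)$, where $t$ is a
function definable over $L(R)$ without parameters, $x\in R$, and $\vec\iota$ is a
finite increasing sequence from $I$.
\item[(S3)] Every cardinal $\nu>|R|$ belongs to $I$ and satisfies
$L_\nu(R)\prec L(R)$.
\end{itemize}
We regard $R^\sharp$ as the set of pairs $(\varphi,x)\in\omega\times R$ such that
$L(R)\models\varphi(R,x,\vec\iota\,)$ for increasing $\vec\iota$ from $I$. It is
definable from $\lambda$.

Call $\lambda$ \emph{good} if $R^\sharp$ exists and there is a function
$e:V_\lambda\to V_\lambda$ such that $e_+$ moves an ordinal below $\lambda$, commutes
with the coding of pairs, and satisfies
\[
(\varphi,x)\in R^\sharp\iff(\varphi,e_+(x))\in R^\sharp
\qquad\text{for all $\varphi$ and all $x\in R$.}
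\]
The existence of such an $e$ is expressed by a first-order sentence over
$(R,\in,R^\sharp)$ that does not depend on $\lambda$.

\begin{lemma}\label{lem:sharps}
\begin{enumerate}
\item[(i)] If $\lambda$ is good, then I0 holds at $\lambda$.
\item[(ii)] Let $\mu<\lambda$ be a limit ordinal and $\bar R=V_{\mu+1}$, and assume
that $R^\sharp$ and $\bar R^\sharp$ exist. Suppose that, in a generic extension, some
$H\prec(R,\in,R^\sharp)$ has transitive collapse $\bar R$. Then
$(\bar R,\in,\bar R^\sharp)$ and $(R,\in,R^\sharp)$ are elementarily equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Send $t(R,x,\vec\iota\,)$ to $t(R,e_+(x),\vec\iota\,)$. This map is well defined
and elementary because $e_+$ preserves pairs and $R^\sharp$. It is total by (S2). It
fixes $R$ and extends $e_+$.

(ii) Let $K$ be the class of all $t(R,h,\vec\iota\,)$ with $h\in H$. Suppose that
$p=s(R,h,\vec\iota\,)\in K$ and $L(R)\models\exists z\,\psi(z,p)$. After lengthening
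$\vec\iota$, some witness has the form $t(R,x,\vec\iota\,)$. The statement that
$t(R,x,\vec\iota\,)$ is a witness is equivalent to
$(\varphi,\langle x,h\rangle)\in R^\sharp$ for a suitable $\varphi$. So $x$ can be
chosen in $H$, and therefore $K\prec L(R)$. If $p\in K\cap R$, the same reasoning
applied to the equation $x=p$ gives $p\in H$. Thus $K\cap R=H$.

The transitive collapse $\pi$ of $K$ therefore extends that of $H$, sends $R$ to
$\bar R$, and maps $K$ onto $L(\bar R)$. It fixes every $\nu>|R|$ with
$\nu=\aleph_\nu$ in $V$, because $I\cap\nu\subseteq K$ has order type $\nu$. By (S3),
these ordinals are among the indiscernibles of both $L(R)$ and $L(\bar R)$. Hence
$\pi$ is an isomorphism from the substructure $H$ onto $(\bar R,\in,\bar R^\sharp)$.
\end{proof}

\subsection{Reflecting $V_{\lambda+1}$}
Let $\lambda$ be ultraexacting, let $R=V_{\lambda+1}$, and let $T$ be a relation on
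$R$ that is definable from $\lambda$. Define by recursion
\begin{gather*}
\RR_0=(R,\in,T),\qquad \RR_{n+1}=(\RR_n,E_n),\\
E_n=\{k\mid k:\RR_n\to\RR_n\text{ is a non-trivial elementary embedding}\}.
\end{gather*}
Here $E_n$ is viewed as a subset of $R$. Note that
$E_0\supseteq E_1\supseteq\cdots$.

\begin{lemma}\label{lem:j}
Some embedding $j$ belongs to every $E_n$.
\end{lemma}

\begin{proof}
Choose a limit ordinal $\zeta$ such that $\seq{\RR_n}{n<\omega}$ belongs to $V_\zeta$
and is definable there from $\lambda$. Take $i:X\to V_\zeta$ as in Definition
\ref{def:exacting}, with $e=i\res V_\lambda\in X$, and put $j=e_+\in X$. Each $\RR_n$
lies in $X$ and is fixed by $i$. For $x\in R\cap X$ we have
$i(x)=\bigcup_{\alpha<\lambda}i(x\cap V_\alpha)=j(x)$. So $X$ contains no
counterexample to the elementarity of $j:\RR_n\to\RR_n$. Since $j\in X\prec V_\zeta$,
there is none at all.
\end{proof}

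The next lemma is a weak form of Laver's lemma on square roots.

\begin{lemma}\label{lem:step}
Let $k\in E_{n+1}$, let $a,b\in R$ and let $\alpha<\crit(k)$. Then there is
$k'\in E_n$ with
\[
k'(a)=k(a),\qquad b\in\ran(k'),\qquad \alpha<\crit(k')<\crit(k).
\]
By coding, $a$ may be replaced by finitely many elements of $R$.
\end{lemma}

\begin{proof}
The conclusion is a first-order statement over $\RR_{n+1}$ about the parameters $a$,
$k(a)$, $b$, $\alpha$ and $\crit(k)$. The same statement about their images under $k$
is witnessed by $k$ itself.
\end{proof}

Fix $j$ as in Lemma \ref{lem:j} and let $\kappa=\crit(j)$.

\begin{theorem}\label{thm:reflection}
There are unboundedly many limit cardinals $\mu<\kappa$ with the following property.
In any generic extension in which $V_{\mu+1}^V$ is countable, some $H\prec\RR_0$ has
transitive collapse $V_{\mu+1}^V$.
\end{theorem}

\begin{proof}
Given $\alpha<\kappa$, apply Lemma \ref{lem:step} repeatedly to $j$ to obtain members
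of $E_0,E_1,E_2,\dots$ whose critical points form a strictly increasing sequence
between $\alpha$ and $\kappa$. Let $\mu$ be the supremum of this sequence. Since
$\kappa$ is regular, $\mu<\kappa$.

A \emph{chain} is a sequence $\seq{k_i}{i<\omega}$ of members of $E_0$ whose critical
points $\gamma_i$ increase strictly with supremum $\mu$. It has \emph{level $n$} if
$k_{n+m}\in E_m$ for all $m$. We have just built a chain of level $0$. A \emph{thread}
of a chain is a sequence $\vec x=\seq{x_i}{i<\omega}$ from $R$ with
$k_i(x_{i+1})=x_i$ for all $i$. Its \emph{limit} is
\[
\lim\vec x=\{u\in V_\mu\mid u\in x_i\text{ for all sufficiently large }i\}.
\]
The limit depends only on $\vec x$, and not on the chain.

\begin{claim}\label{cl:threads}
For every chain, the following hold.
\begin{enumerate}
\item[(a)] Every $z\subseteq V_\mu$ is the limit of a thread. If $z\in V_\mu$, this
thread can be taken to be eventually equal to $z$.
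\item[(b)] If $\vec x$ is a thread with $x_0\in V_\lambda$, then
$x_i=\lim\vec x\in V_\mu$ for all sufficiently large $i$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
(a) Put
\[
x_i=\bigcup_{m\geq i}(k_i\circ\dots\circ k_{m-1})(z\cap V_{\gamma_m}),
\]
where the term with $m=i$ is $z\cap V_{\gamma_i}$. All the maps involved are the
identity on $V_{\gamma_i}$, so every term meets $V_{\gamma_i}$ in exactly
$z\cap V_{\gamma_i}$. Hence $\lim\vec x=z$, and the term with $m=i$ may be omitted. As
$k_i$ commutes with countable unions, $k_i(x_{i+1})=x_i$. If $z\in V_{\gamma_i}$, then
every term equals $z$.

(b) The ranks of the $x_i$ are below $\lambda$ and do not increase, so they are
eventually equal to some $\rho$. For large $i$ we then have $k_i(\rho)=\rho$. By
\eqref{K}, $\rho<\gamma_i$, and so $x_i=k_i(x_{i+1})=x_{i+1}\in V_\mu$.
\end{proof}

\begin{claim}\label{cl:witness}
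Let $F$ be a finite set of threads of a chain of level $n$. Suppose that
$\vec x^{\,1},\dots,\vec x^{\,r}\in F$ and
$\RR_0\models\exists y\,\varphi(y,x^1_0,\dots,x^r_0)$. Then some chain of level $n+1$
has all members of $F$ as threads, and also has a thread $\vec y$ with
$\RR_0\models\varphi(y_0,x^1_0,\dots,x^r_0)$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $\seq{k_i}{i<\omega}$ be the given chain. Since $k_0\circ\dots\circ k_n$ is
elementary, there is $y_{n+1}$ with
$\RR_0\models\varphi(y_{n+1},x^1_{n+1},\dots,x^r_{n+1})$. For $i\leq n$, put $k'_i=k_i$
and $y_i=k_i(y_{i+1})$. Then $y_0$ is as required.

For $i>n$, proceed by recursion. Given $y_i$, apply Lemma \ref{lem:step} to
$k_i\in E_{i-n}$ to get $k'_i\in E_{i-n-1}$ such that
\[
k'_i(x_{i+1})=x_i\text{ for all }\vec x\in F,\qquad y_i\in\ran(k'_i),\qquad
\gamma_{i-1}<\crit(k'_i)<\gamma_i .
\]
Let $y_{i+1}$ be the preimage of $y_i$ under $k'_i$. Then $\seq{k'_i}{i<\omega}$ is the
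desired chain.
\end{proof}

Now pass to a generic extension in which the set $V_{\mu+1}$ of the ground model is
enumerated as $\seq{z_n}{n<\omega}$. Starting from $F_0=\varnothing$, we build finite
sets $F_0\subseteq F_1\subseteq\cdots$ such that $F_n$ consists of threads of a chain of
level $n$. Each of these chains and threads lies in $V$. At step $n$, first add a thread
with limit $z_n$, as in Claim \ref{cl:threads}(a). Then apply Claim \ref{cl:witness} to
one true existential statement about the threads collected so far, and add the thread
$\vec y$. By the usual bookkeeping, every such statement is treated at some step. Put
\[
F=\bigcup_nF_n,\qquad H=\{x_0\mid\vec x\in F\}.
\]
By the Tarski--Vaught test, $H\prec\RR_0$.

Let $\pi$ be the transitive collapse of $H$. We show that $\pi(x_0)=\lim\vec x$ for all
$\vec x\in F$, by induction on the rank of $x_0$. Any two $\vec u,\vec x\in F$ are
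threads of a common chain, so the truth value of $u_i\in x_i$ does not depend on $i$.
If $u_0\in x_0$, then $u_0\in V_\lambda$, and Claim \ref{cl:threads}(b) gives
$\pi(u_0)=\lim\vec u\in\lim\vec x$. Conversely, let $v\in\lim\vec x$. Some $\vec u\in F$
is eventually equal to $v$. Then $u_i\in x_i$ for large $i$, so $u_0\in x_0$ and
$\pi(u_0)=\lim\vec u=v$. This completes the induction.

The limits of the members of $F$ are exactly the sets $z_n$, so
$\pi[H]=V_{\mu+1}^V$.
\end{proof}

\subsection{I0 embeddings below an ultraexacting cardinal}

\begin{proof}[Proof of Theorem \ref{thmD}]
Apply the previous subsection with $T=R^\sharp$. The embedding $j$ shows that $\lambda$
is good. Let $\mu<\kappa$ be as in Theorem \ref{thm:reflection}. Since $\kappa$ is
measurable, $V_{\mu+1}^\sharp$ exists. By Lemma \ref{lem:sharps}(ii), the structure
$(V_{\mu+1},\in,V_{\mu+1}^\sharp)$ is elementarily equivalent to $\RR_0$, and so $\mu$
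is good. Thus the good cardinals are unbounded in $\kappa$.

The model $V_\lambda$ satisfies $\ZFC$ and has a proper class of measurable cardinals,
so it has a sharp for each of its ranks. By (S3), it computes these sharps correctly.
Hence goodness of ordinals below $\lambda$ is absolute between $V_\lambda$ and $V$.
Since $V_\kappa\prec V_\lambda$, the good cardinals are unbounded in $\lambda$. Now
apply Lemma \ref{lem:sharps}(i), once in $V$ and once in $V_\lambda$.
\end{proof}

\section{Exacting Cardinals and the HOD Conjecture}

Let $S^\gamma_\omega$ be the set of ordinals below $\gamma$ of cofinality $\omega$.
Following Woodin \cite{Wo}, an uncountable regular cardinal $\gamma$ is
\emph{$\omega$-strongly measurable in $\HOD$} if, for some cardinal $\tau$ with
$(2^\tau)^{\HOD}<\gamma$, no partition of $S^\gamma_\omega$ into $\tau$ stationary sets
belongs to $\HOD$. The \emph{$\HOD$ Hypothesis} says that unboundedly many regular
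cardinals lack this property. The \emph{Weak $\HOD$ Conjecture} says that the $\HOD$
Hypothesis is provable from $\ZFC$ together with a huge cardinal above an extendible
cardinal. It is implied by the Weak Ultimate-$L$ Conjecture \cite[\S7]{BKW}.

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\delta<\lambda$, with $\delta$ extendible and $\lambda$ exacting. Since $\lambda$ is
a limit of huge cardinals, it suffices to refute the $\HOD$ Hypothesis. Suppose that some
regular $\gamma>(2^\lambda)^{\HOD}$ is not $\omega$-strongly measurable in $\HOD$. Then
$\HOD$ contains a partition $\seq{S_\alpha}{\alpha<\lambda}$ of $S^\gamma_\omega$ into
stationary sets. Fix a countable cofinal set $a\subseteq\lambda$.

Take an elementary $k:V_{\gamma+\omega}\to V_\eta$ with $\crit(k)=\delta$ and
$k(\delta)>\gamma$. The ordinal $\beta^*=\sup k[\gamma]$ has cofinality $\gamma$, so
$\beta^*<k(\gamma)$. As $k$ is continuous at ordinals of cofinality $\omega$, each set
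$k[S_\alpha]\subseteq k(S_\alpha)$ is stationary in $\beta^*$. Since $a$ is countable,
$k(\{S_\alpha\mid\alpha\in a\})=\{k(S_\alpha)\mid\alpha\in a\}$. By elementarity, there is
$\beta<\gamma$ with $\omega<\cof(\beta)<\delta$ such that the set
\[
c=\{\alpha<\lambda\mid S_\alpha\cap\beta\text{ is stationary in }\beta\}
\]
contains $a$. The sets $S_\alpha$ for $\alpha\in c$ are pairwise disjoint, and all of them
meet a fixed club in $\beta$ of order type $\cof(\beta)$. So $|c|<\delta<\lambda$. But $c$
is ordinal definable and cofinal in $\lambda$, contradicting Theorem \ref{thm:regular}.
\end{proof}

\subsection{Concluding remarks}
In the proof of Theorem \ref{thmD}, ultraexactingness is used only in Lemma \ref{lem:j}.
For $T=V_{\lambda+1}^\sharp$, the conclusion of that lemma also follows from an elementary
embedding of $L_\omega(V_{\lambda+1},V_{\lambda+1}^\sharp)$ into itself that fixes $\lambda$
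and $V_{\lambda+1}^\sharp$ and has critical point below $\lambda$. Indeed, each $\RR_n$
belongs to that structure and is definable there from these two parameters. So the argument
also reproves the part of Cramer's theorem on which \cite{ABL} relies.

\begin{thebibliography}{99}

\bibitem{ABGL}
J.~P. Aguilera, J.~Bagaria, G.~Goldberg, and P.~L\"ucke,
\emph{Large cardinals beyond HOD}, arXiv:2509.10254, 2025.

\bibitem{ABL}
J.~P. Aguilera, J.~Bagaria, and P.~L\"ucke,
\emph{Large cardinals, structural reflection, and the HOD Conjecture},
arXiv:2411.11568, 2024.

\bibitem{BKW}
J.~Bagaria, P.~Koellner, and W.~H. Woodin,
\emph{Large cardinals beyond choice}, Bull. Symb. Log. \textbf{25} (2019), 283--318.

\bibitem{Cr}
S.~Cramer, \emph{Inverse limit reflection and the structure of $L(V_{\lambda+1})$},
J. Math. Log. \textbf{15} (2015).

\bibitem{Di}
V.~Dimonte, \emph{I0 and rank-into-rank axioms},
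Boll. Unione Mat. Ital. \textbf{11} (2018), 315--361.

\bibitem{Go}
G.~Goldberg, \emph{Strongly compact cardinals and ordinal definability},
J. Math. Log. \textbf{24} (2024).

\bibitem{Ka}
A.~Kanamori, \emph{The Higher Infinite}, second ed., Springer, 2003.

\bibitem{La97}
R.~Laver, \emph{Implications between strong large cardinal axioms},
Ann. Pure Appl. Logic \textbf{90} (1997), 79--90.

\bibitem{La01}
R.~Laver, \emph{Reflection of elementary embedding axioms on the $L[V_{\lambda+1}]$
hierarchy}, Ann. Pure Appl. Logic \textbf{107} (2001), 227--238.

\bibitem{LP}
P.~L\"ucke and A.~Poveda,
\emph{The effects of forcing on exacting and ultraexacting cardinals},
arXiv:2609.32338, 2026.

\bibitem{So}
R.~M. Solovay, \emph{The independence of DC from AD}, Cabal Seminar 76--77,
Lecture Notes in Math. 689, Springer, 1978, 171--183.

\bibitem{Wo}
W.~H. Woodin, \emph{Suitable extender models I},
J. Math. Log. \textbf{10} (2010), 101--339.

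\end{thebibliography}

\end{document}
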